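\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cY{\mathcal{Y}}
\def\supp{\operatorname{supp}}
\def\Div{\operatorname{div}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\HS{\mathrm{HS}}
\newcommand{\diff}{\,\mathrm{d}}

\title[Compressed sensing for nonlinear inverse problems]{Compressed sensing for nonlinear inverse problems: sample complexity and global reconstruction for the Calder\'on problem}
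\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper establishes compressed sensing guarantees for the fully nonlinear Calder\'on problem, with no smallness assumption and no initial guess. For unknowns that are $s$-sparse in a dictionary of size $M$, we prove three results. (1) For any bounded holomorphic forward map, $O(s\log(eM/s)+s\log\log(1/\varepsilon))$ subexponential random measurements preserve the distances between the full data, up to an error $\varepsilon$. This covers bounded measurable conductivities in every dimension. (2) For three-dimensional conductivities that are sparse in spline wavelets, $O(s\log M)$ random scalar boundary measurements satisfy a restricted isometry property with no error term, and so are as stable as the whole Dirichlet-to-Neumann map. (3) The same conductivities can be reconstructed from $O(s\log M)$ adaptively chosen scalar boundary measurements, by a globally convergent algorithm that solves only polynomially many linear problems.
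\end{abstract}

\maketitle

\section{Introduction}

Compressed sensing (CS) recovers an $s$-sparse vector in $\bR^M$ from about $s\log M$ linear measurements, stably and by efficient algorithms \cite{CRT,Do,FR}. Alberti, Felisi, Santacesaria and Trapasso \cite{AFST1,AFST2} have carried this principle over to ill-posed problems in infinite dimensions, including tomography, deconvolution, source recovery and MRI. Their theory requires the forward map to be linear and almost diagonal in the dictionary. The first open question in \cite{AFST1} asks for a theory of CS for nonlinear problems, and its first example is the Calder\'on problem of recovering a conductivity from electrical measurements at the boundary.

There are two obstacles. First, the problem is exponentially unstable \cite{Ma}. On finite-dimensional classes one may have Lipschitz stability \cite{AV}, but the constant $L$ is exponentially large in a power of the dimension \cite{Ro}. A direct covering argument needs $s\log L$ measurements, so it loses a power of $M$. Second, the natural minimization problems are nonconvex, and linearization is a priori justified only exponentially close to the unknown. We address both obstacles.

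\begin{itemize}
\item In Section~\ref{sec:abstract}, we show that for holomorphic forward maps the ill-posedness enters the sample complexity only through the term $s\log\log L$. No diagonalization is assumed, and the double logarithm is optimal in this generality.

\item In Section~\ref{sec:calderon}, we deduce a restricted isometry property (RIP) for the Calder\'on problem. Each measurement is one real number $\langle\Lambda_\sigma f,f'\rangle$, where $\Lambda_\sigma$ is the Dirichlet-to-Neumann map and $f,f'$ are random boundary voltages. For conductivities that are sparse in spline wavelets in $\bR^3$, the RIP holds under the classical condition
\[
m\gtrsim s\log M .
\]

\item In Section~\ref{sec:algorithm}, we give a reconstruction algorithm with the same sample complexity. It chooses each pair of voltages on the basis of the previous measurements. It succeeds for any contrast, and it does not search through the possible supports. The main step shows that two boundary measurements give any prescribed weighted linear functional of the unknown coefficients, with a quadratic error that is small in the same weighted scale, however poor the current estimate is.
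\end{itemize}

Uniqueness, stability and globally convergent methods for the Calder\'on problem with finitely many measurements were obtained in \cite{AS19,AS22,Ha}. These results do not use sparsity, and need at least as many scalar measurements as there are unknowns. CS estimates are known for the linearized problem \cite{AS21}, and for nonlinear maps that are close to linear ones \cite{Bl,GLS}. Closest to Sections~\ref{sec:abstract} and~\ref{sec:calderon} are the recent preprints \cite{APSS,Single}, on almost sure uniqueness and stability from random measurements in finite-dimensional nonlinear problems. To our knowledge, neither a RIP nor a globally convergent method of polynomial cost was known for the Calder\'on problem with a number of scalar measurements that is nearly linear in the sparsity.

Several of our ingredients are classical. Embedding a set by controlling its normalized secants is standard \cite{Di}, as is the use of the $\ell^1$ norm for rank-one measurements \cite{CZ}. Entropy bounds by polynomial approximation are developed in \cite{YC}, and sketching bounds for polynomial maps that are logarithmic in the degree appear in \cite{ZK}. Our algorithm uses complex geometrical optics (CGO) solutions \cite{SU,Hae}. It draws on layer stripping \cite{SCII}, the enclosure method \cite{Ik}, the analysis of corners in \cite{BPS}, and the use of Carleman weights to obtain global convergence \cite{BBE,KLZ}. Adaptive boundary patterns have long been used in impedance tomography \cite{GIN}.

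The two results on the Calder\'on problem have complementary limitations. The random measurements are nonadaptive and lose only a constant factor in stability, but we decode them by a nonconvex minimization. The algorithm is adaptive, and its cost is counted in exact solutions of linear problems. We leave open whether nonadaptive measurements can be decoded at polynomial cost.

All the proofs are given in Section~\ref{sec:proofs}, except for a pointwise estimate for CGO solutions, which is in Appendix~\ref{app:cgo}.

\section{Setting and abstract result}\label{sec:abstract}

\subsection{Sparsity}
Let $X$ be a complex Banach space, and let $\cA\subset X$ be a closed, bounded and convex set of admissible signals. Fix a background $u_0\in\cA$ and an arbitrary dictionary $\phi_1,\dots,\phi_M\in X$. For $1\le s\le M$, the admissible $s$-sparse signals form the compact set
\[
\Sigma_s\coloneqq\cA\cap\Big\{u_0+\sum_{j=1}^M x_j\phi_j\colon\ x\in\bR^M,\ |\supp x|\le s\Big\}.
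\]

\subsection{Setting}

\subsubsection*{Measurement operators and forward map}
Let $(\cD,\nu)$ be a probability space. For $t\in\cD$, let $F_t\colon\cA\to\bR$ be a continuous, possibly nonlinear, map. The full data of $u\in\cA$ is the function $F(u)\colon t\mapsto F_t(u)$, which we assume to be in $L^2(\nu)$.

\subsubsection*{Samples and noise}
Given i.i.d.\ samples $t_1,\dots,t_m\sim\nu$, we write
\[
\|h\|_{(m)}\coloneqq\frac1m\sum_{i=1}^m|h(t_i)|.
\]
The measurements of an unknown $u^\dagger\in\cA$ are numbers $y_i$ with $\frac1m\sum_i|y_i-F_{t_i}(u^\dagger)|\le\beta$. The reconstruction $\widehat u$ is any solution of
\begin{equation}\label{eq:min}
\min_{u\in\Sigma_s}\ \frac1m\sum_{i=1}^m|F_{t_i}(u)-y_i|.
\end{equation}

\subsection{Abstract result}
The following two assumptions take the place of the quasi-diagonalization and coherence bounds of \cite{AFST1,AFST2}.

\begin{assumption}\label{ass:hol}
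For some $\rho,C_F>0$, the map $F$ extends to a holomorphic map from $\{u\in X\colon\operatorname{dist}(u,\cA)<\rho\}$ to $L^2(\nu;\bC)$, bounded in norm by $C_F$.
\end{assumption}

\begin{assumption}\label{ass:mom}
For some $B\ge1$, every $h$ in the real span of $\{F(u)-F(u')\colon u,u'\in\cA\}$ satisfies
\[
\|h\|_{L^p}\le Bp\,\|h\|_{L^2},\qquad p\ge2.
\]
\end{assumption}

Since $\|h\|_{L^2}\le\|h\|_{L^1}^{1/3}\|h\|_{L^4}^{2/3}$, every such $h$ satisfies
\begin{equation}\label{eq:L1L2}
\|h\|_{L^1}\le\|h\|_{L^2}\le16B^2\|h\|_{L^1}.
\end{equation}

\begin{theorem}\label{thm:abstract}
Let Assumptions~\ref{ass:hol} and~\ref{ass:mom} hold. There are constants $C_0,C_1>0$, depending only on $\operatorname{diam}\cA$, $\rho$, $C_F$ and $B$, with the following property. Let $\delta,\gamma\in(0,\frac12]$ and $\varepsilon\in(0,\frac1{16}]$, and suppose that
\begin{equation}\label{eq:m}
m\ge C_0\delta^{-2}\Big(s\log\frac{eM}{s}+s\log\log\frac1\varepsilon+\log\frac1\gamma\Big).
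\end{equation}
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-\gamma$, for all $u,u'\in\Sigma_s$ the function $h=F(u)-F(u')$ satisfies
\begin{equation}\label{eq:rip}
\big|\|h\|_{(m)}-\|h\|_{L^1}\big|\le\delta\max\big\{\|h\|_{L^1},\ \varepsilon\|u-u'\|_X\big\}.
\end{equation}
\item For every $u^\dagger\in\cA$, with probability at least $1-\gamma$,
\[
\|F(\widehat u)-F(u^\dagger)\|_{L^2}\le C_1\Big(\min_{u\in\Sigma_s}\|F(u)-F(u^\dagger)\|_{L^2}+\beta+\varepsilon\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:lip}
No injectivity is assumed. If, however, $\|u-u'\|_X\le L\|F(u)-F(u')\|_{L^1}$ on a subset of $\Sigma_s$, we may take $\varepsilon=1/(L+16)$. On that subset, the right-hand side of \eqref{eq:rip} is then $\delta\|h\|_{L^1}$.
\end{remark}

\begin{remark}
The first term in \eqref{eq:m} is needed already for linear maps \cite{FR}. The second is needed as well. Take $\cA=\Sigma_s=[-1,1]^s$ in $(\bC^s,\|\cdot\|_\infty)$, a large integer $D$, and
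\[
F_t(x)=\frac{e^{-4D}}{\sqrt s}\sum_{j=1}^s\sum_{l=1}^D\big(\xi_{jl}\cos(\pi lx_j)+\xi'_{jl}\sin(\pi lx_j)\big),
\]
where $t=(\xi,\xi')$ is a standard Gaussian vector. Both assumptions hold with absolute constants. The grid $\{-1+2l/D\colon1\le l\le D\}^s$ contains $D^{cs}$ points that pairwise differ in at least $s/2$ coordinates. The mutual $L^1$ distances of their images are all comparable to $\sqrt De^{-4D}$. If \eqref{eq:rip} holds with $\varepsilon=e^{-5D}$, the same is true of their samples in $\bR^m$. Comparing volumes gives $m\gtrsim s\log D\asymp s\log\log(1/\varepsilon)$.
\end{remark}

\section{The sparse Calder\'on problem with random measurements}\label{sec:calderon}

\subsection{Setting}
Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded smooth domain, and let $\lambda\in(0,1)$ be arbitrary. We take $X=L^\infty(\Omega;\bC)$, the background $1$, and
\[
\cA=\{\sigma\in L^\infty(\Omega;\bR)\colon\lambda\le\sigma\le\lambda^{-1}\}.
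\]
The Dirichlet-to-Neumann map $\Lambda_\sigma\colon H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is given by
\[
\langle\Lambda_\sigma f,f'\rangle=\int_\Omega\sigma\,\nabla V\cdot\nabla V',
\]
where $V,V'\in H^1(\Omega)$ solve $\Div(\sigma\nabla\,\cdot\,)=0$ and have traces $f,f'$. Pairings and dot products are bilinear, also for complex arguments.

Fix $r>d/2$ and a real orthonormal basis $(e_j)$ of $H^r(\partial\Omega)$. By Weyl's law, $\sum_j\|e_j\|_{H^{1/2}}^2<\infty$. Hence $f=\sum_j\xi_je_j$, with independent standard Gaussian $\xi_j$, is a random element of $H^{1/2}(\partial\Omega)$. We let $t=(f,f')$ consist of two independent copies, and set
\[
F_t(\sigma)=\langle\Lambda_\sigma f,f'\rangle .
\]
For a bounded operator $A\colon H^{1/2}\to H^{-1/2}$, define
\[
\|A\|_{\HS}^2\coloneqq\sum_{j,l}|\langle Ae_j,e_l\rangle|^2=\bE|\langle Af,f'\rangle|^2,\qquad\|A\|_*\coloneqq\bE|\langle Af,f'\rangle|.
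\]
The first is the Hilbert--Schmidt norm from $H^r$ to $H^{-r}$.

\begin{proposition}\label{prop:assumptions}
Assumption~\ref{ass:hol} holds with constants depending only on $\Omega$, $r$ and $\lambda$, and Assumption~\ref{ass:mom} holds with $B=1$.
\end{proposition}

In particular, the two norms of $\Lambda_\sigma-\Lambda_{\sigma'}$ agree up to a factor $16$. Moreover, Theorem~\ref{thm:abstract} applies to every dictionary in $L^\infty(\Omega)$, for instance to pixels or to any wavelet basis, with constants that do not depend on the dictionary. Under \eqref{eq:m}, the solution $\widehat\sigma$ of \eqref{eq:min} satisfies, with probability at least $1-\gamma$,
\[
\|\Lambda_{\widehat\sigma}-\Lambda_{\sigma^\dagger}\|_{\HS}\le C_1\Big(\min_{\sigma\in\Sigma_s}\|\Lambda_\sigma-\Lambda_{\sigma^\dagger}\|_{\HS}+\beta+\varepsilon\Big).
\]
We next remove the parameter $\varepsilon$ for spline wavelets.

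\subsection{Spline dictionaries}\label{sec:splines}
From now on $d=3$. Fix a degree $k\ge2$ and a compact set $K\subset\Omega$ with nonempty interior. After a translation and a dilation, $K\subset[0,1]^3$. For a resolution $n\ge2$, let
\[
G\coloneqq K\cap n^{-1}\bZ^3,\qquad N\coloneqq(n+1)^3\ge|G|.
\]
We consider tensor product splines of degree $k$, with simple knots in $n^{-1}\bZ$ and support in $K$. These are the functions on $\bR^3$ that vanish outside $K$ and have the form
\begin{equation}\label{eq:spline}
w(y)=\sum_{g\in G}c_g\prod_{j=1}^3(y_j-g_j)_+^k.
\end{equation}
For $1\le s\le|G|$, we define
\[
\cS_{n,s}\coloneqq\{1+w\in\cA\colon\ w\text{ is such a spline and }|\supp c|\le s\}.
\]
A tensor product B-spline has $(k+2)^3$ nonzero coefficients $c_g$, \emph{whatever its scale}. A compactly supported spline wavelet \cite{CW} is a combination of boundedly many B-splines. Now take the dictionary of the $M\asymp n^3$ spline wavelets and scaling functions supported in $K$, at all dyadic scales up to $n=2^{j_0}$. Then
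\[
\Sigma_s\subset\cS_{n,\min(Js,|G|)},
\]
where $J$ depends only on the wavelet family. It is therefore enough to state the results for $\cS_{n,s}$, keeping in mind that $\log n\asymp\log M$.

\begin{proposition}\label{prop:stability}
Let $L_{n,s}$ be the smallest constant such that
\[
\|\sigma-\sigma'\|_{L^\infty}\le L_{n,s}\|\Lambda_\sigma-\Lambda_{\sigma'}\|_*,\qquad\sigma,\sigma'\in\cS_{n,s}.
\]
Then $L_{n,s}\le\exp(n^C)$, where $C$ depends only on $\Omega$, $K$, $k$, $r$ and $\lambda$.
\end{proposition}

Estimates of this type are known, see \cite{AS19}. We include a short proof of the version that we need.

\subsection{Recovery estimates}

\begin{theorem}\label{thm:rip}
There is a constant $C_0$, depending only on $\Omega$, $K$, $k$, $r$ and $\lambda$, with the following property. Let $\delta,\gamma\in(0,\frac12]$, and let $(f_i,f_i')$, $i=1,\dots,m$, be independent copies of $(f,f')$, where
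\[
m\ge C_0\delta^{-2}\big(s\log n+\log(1/\gamma)\big).
\]
Then, with probability at least $1-\gamma$, all $\sigma,\sigma'\in\cS_{n,s}$ satisfy
\[
(1-\delta)\|\Lambda_\sigma-\Lambda_{\sigma'}\|_*\le\frac1m\sum_{i=1}^m\big|\langle(\Lambda_\sigma-\Lambda_{\sigma'})f_i,f_i'\rangle\big|\le(1+\delta)\|\Lambda_\sigma-\Lambda_{\sigma'}\|_*.
\]
On this event, for every $\sigma^\dagger\in\cS_{n,s}$ and every noise level $\beta\ge0$, each minimizer $\widehat\sigma$ of the misfit in \eqref{eq:min} over $\cS_{n,s}$ satisfies
\[
\|\widehat\sigma-\sigma^\dagger\|_{L^\infty}\le4L_{n,s}\,\beta .
\]
\end{theorem}

The last estimate involves the optimal constant for the full data, and not merely an upper bound for it.

\section{Global reconstruction from adaptive measurements}\label{sec:algorithm}

\subsection{Setting}
We keep the setting of Section~\ref{sec:splines}. In a \emph{measurement}, we choose real $f,f'$ in the unit ball of $H^{1/2}(\partial\Omega)$ and receive a number $y$ with
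\[
|y-\langle\Lambda_{\sigma^\dagger}f,f'\rangle|\le\beta .
\]
The voltages and the error may both depend on all the previous steps.

We count each of the following as one \emph{operation}: an arithmetic operation, comparison or elementary function on real numbers; a random draw; an integral or a norm of a known function; and the solution of a linear elliptic problem with known coefficients. We make no claim about bit complexity.

\subsection{Recovery estimates}

\begin{theorem}\label{thm:algorithm}
There are constants $C_0,C_1$, depending only on $\Omega$, $K$, $k$ and $\lambda$, and a randomized algorithm with inputs $n$, $s$ and $\gamma\in(0,\frac12]$, with the following properties. Set $E\coloneqq\exp\big((n/\gamma)^{C_1}\big)$.
\begin{enumerate}[label=(\roman*)]
\item The algorithm takes
\[
m\le C_0\,s\log(n/\gamma)
\]
measurements. It then computes conductivities $\sigma^0,\sigma^1,\dots$ without measuring again. The acquisition, and each iterate, cost at most $n^{C_1}\log(1/\gamma)$ operations.
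\item For every $\sigma^\dagger\in\cS_{n,s}$ and $0\le\beta\le1/E$, with probability at least $1-\gamma$,
\[
\|\sigma^j-\sigma^\dagger\|_{L^\infty}\le2^{-j}+E\beta,\qquad j\ge0.
\]
\end{enumerate}
\end{theorem}

Since $\sigma\mapsto\Lambda_\sigma$ is Lipschitz on $\cA$, an $L^\infty$ distance of $\sigma^\dagger$ from $\cS_{n,s}$ can be counted as part of the noise.

\begin{remark}
An exponential factor cannot be avoided once $s$ is a power of $n$, even with full data. Let $w$ be the $l$-th finite difference in $y_1$, with step $1/n$, of a B-spline of height one at the finest scale. It has $O(l)$ nonzero coefficients, it satisfies $\|w\|_{L^\infty}\gtrsim1$, and it fits in $K$ if $n$ is large and $l\le cn$. The derivative of $\sigma\mapsto\Lambda_\sigma$ at $1$ in the direction $w$ is the form $\int w\,\nabla V\cdot\nabla V'$ on harmonic functions. Summation by parts and interior analyticity bound its norm by $C(Cl/n)^l$. Hence $L_{n,s}\ge ce^{c\min(s,n)}$ for large $s$ and $n$. We do not claim that $E$ is optimal.
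\end{remark}

The proof of Theorem~\ref{thm:algorithm} rests on the two propositions below.

\subsection{Weighted linear functionals from boundary data}
In the statements and proofs concerning splines, $C$ denotes constants depending only on $\Omega$, $K$, $k$ and $\lambda$, and also on $r$ when $H^r$ is involved. As $n\ge2$, constant factors can be absorbed into $n^C$. Let $\cB$ be a ball centered at the origin that contains the closed $1$-neighborhood of $\Omega$.

For $w$ as in \eqref{eq:spline}, the function $\partial_1^k\partial_2^k\partial_3^kw$ is constant on each cell of the grid. By Markov's inequality for polynomials, it is bounded by $Cn^{3k}\|w\|_{L^\infty}$. The number $k!^3c_g$ is the alternating sum of its values on the eight cells around $g$. We can therefore fix $R=Cn^{3k}$ so that, with
\[
T_g(y)\coloneqq R\prod_{j=1}^3(y_j-g_j)_+^k,\qquad Tx\coloneqq\sum_{g\in G}x_gT_g,
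\]
every $\sigma\in\cS_{n,s}$ equals $1+Tx$ for an $s$-sparse $x\in[-\frac12,\frac12]^G$. Since $k\ge2$,
\begin{equation}\label{eq:Tbound}
\|Tz\|_{W^{2,\infty}(\cB)}\le n^C\|z\|_\infty,\qquad z\in\bR^G.
\end{equation}

For an estimate $p$ of $x$, the function $1+Tp$ need not be positive. We fix a smooth $1$-Lipschitz function $\chi\colon\bR\to[\lambda/4,4/\lambda]$, with $\chi''$ bounded, that is the identity on $[\lambda/2,2/\lambda]$, and we set
\[
\sigma_p\coloneqq\chi(1+Tp).
\]
If $\sigma=1+Tx\in\cS_{n,s}$, then $\sigma=\sigma_x$, so that
\begin{equation}\label{eq:clip}
|\sigma-\sigma_p|\le|T(x-p)|.
\end{equation}
Finally, let $\omega$ be the unit vector in the direction $(n+1,n,1)$. Its entries are at least $1/(3n)$.

\begin{proposition}\label{prop:probe}
There is a constant $C_2\ge1$ with the following property. Let $\eta\in(0,1)$, and set
\[
\tau\coloneqq(n/\eta)^{C_2},\qquad W_g\coloneqq e^{-2\tau\omega\cdot g}\in[e^{-4\tau},1].
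\]
For any $p,a\in[-1,1]^G$ one can construct, in $n^C$ operations, complex solutions $v,v'$ of $\Div(\sigma_p\nabla\,\cdot\,)=0$ in $\cB$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\int_\Omega T_g\nabla v\cdot\nabla v'=a_gW_g$ for all $g\in G$;
\item the norms of $v$ and $v'$ in $L^\infty(\cB)$ and in $H^1(\Omega)$ are at most $e^{C\tau}$;
\item for every $\sigma=1+Tx\in\cS_{n,|G|}$, the number
\[
Y_{p,a}(\sigma)\coloneqq\Re\Big(\langle\Lambda_\sigma v,v'\rangle-\int_\Omega\nabla v\cdot\nabla v'\Big)
\]
satisfies
\begin{equation}\label{eq:probe}
\Big|Y_{p,a}(\sigma)-\sum_{g\in G}a_gW_gx_g\Big|\le\frac\eta2\max_{g\in G}W_g(x_g-p_g)^2.
\end{equation}
\end{enumerate}
\end{proposition}

The functions $v,v'$ do not depend on the unknown $\sigma$. Two measurements give $Y_{p,a}(\sigma)$, because
\[
\Re\langle\Lambda_\sigma v,v'\rangle=\langle\Lambda_\sigma\Re v,\Re v'\rangle-\langle\Lambda_\sigma\Im v,\Im v'\rangle .
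\]

\subsection{Sparse recovery with quadratic errors}
The weights $W_g$ range over about $\tau$ orders of magnitude. A coefficient with a small weight becomes visible in \eqref{eq:probe} only when those with large weights are known very accurately. Reducing the errors by a fixed factor at each step would thus take polynomially many measurements. Instead, each of our steps will either find a new element of the support or \emph{square} the error bound for one coefficient.

\begin{proposition}\label{prop:search}
Let $x\in[-\frac12,\frac12]^G$ be $s$-sparse, and let $W_g\in[W_*,1]$ be known weights. Let $0<B_0\le\min(W_*,\frac1{16})$, $\gamma\in(0,1)$ and $\eta\le\gamma/(80N^2)$. Suppose that each query $(p,a)\in[-1,1]^G\times[-1,1]^G$ is answered by a number $y$ with
\begin{equation}\label{eq:oracle}
\Big|y-\sum_ga_gW_gx_g\Big|\le\eta\max\Big\{B_0,\ \max_gW_g(x_g-p_g)^2\Big\}.
\end{equation}
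There is a randomized procedure that makes at most $Cs(\log N+\log\log(1/B_0))$ queries, with $O(N)$ operations per query, and that returns, with probability at least $1-\gamma$, an $s$-sparse $p\in[-1,1]^G$ such that
\[
\|p-x\|_\infty\le(B_0/W_*)^{1/2}.
\]
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the abstract results}
In this subsection, $C$ depends only on the quantities listed in Theorem~\ref{thm:abstract}. We use Warren's theorem \cite[Theorem 3]{Wa}: if $q\ge\ell$, then $q$ real polynomials of degree at most $D$ in $\ell$ variables realize at most $(4eDq/\ell)^\ell$ sign vectors in $\{-1,1\}^q$. The next lemma combines it with Dudley's random separation argument \cite{Du}.

\begin{lemma}\label{lem:directions}
Let $P$ be a polynomial map of degree at most $D$, $D\ge1$, from $\bR^\ell$ to a real Hilbert space, and let $\eta\in(0,1]$. Every $\eta$-separated subset of $\{P(z)/\|P(z)\|\colon P(z)\ne0\}$ has at most $(CD/\eta)^{2\ell}$ elements.
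\end{lemma}

\begin{proof}
Take $J\ge2$ such unit vectors. A standard Gaussian functional on their span has opposite signs at two of them with probability equal to their angle divided by $\pi$. This is at least $\eta/\pi$. Let $q=\lceil2\pi\eta^{-1}\log J\rceil+\ell$. Since $\binom J2e^{-q\eta/\pi}<1$, there are $q$ linear functionals that assign distinct sign vectors in $\{-1,1\}^q$ to the $J$ points. Composing them with $P$, we get $J\le(4eDq/\ell)^\ell$ from Warren's theorem. For $\theta=J^{1/\ell}\ge1$ this gives
\[
\theta\le4eD(2\pi\eta^{-1}\log\theta+2)\le CD\eta^{-1}\sqrt\theta ,
\]
and the claim follows.
\end{proof}

Let $\Delta\coloneqq s\log(eM/s)+s\log\log(1/\varepsilon)$, and consider the following subset of the unit ball of $L^2(\nu)$:
\[
\cT\coloneqq\Big\{\frac{F(u)-F(u')}{\max\{\|F(u)-F(u')\|_{L^2},\ \varepsilon\|u-u'\|_X\}}\colon\ u,u'\in\Sigma_s,\ u\ne u'\Big\}.
\]

\begin{lemma}\label{lem:entropy}
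For $\eta\in(0,1]$, the set $\cT$ can be covered by $\exp(C\Delta+Cs\log(2/\eta))$ balls of radius $\eta$ in $L^2(\nu)$.
\end{lemma}

\begin{proof}
Define
\[
\Gamma(u,u',w)\coloneqq\int_0^1F'\big(u'+\theta(u-u')\big)w\diff\theta,\qquad\Psi(h)\coloneqq\frac{h}{\max\{\|h\|_{L^2},\varepsilon\}}.
\]
The elements of $\cT$ are the functions $\Psi(\Gamma(u,u',w))$ with $w=(u-u')/\|u-u'\|_X$. The map $\Psi$ is $\varepsilon^{-1}$-Lipschitz, because $\varepsilon\Psi$ is the metric projection onto a ball. Equip $X^3$ with the maximum norm. By the convexity of $\cA$ and Cauchy's estimates, $\Gamma$ is holomorphic and bounded by $C$ on the $\rho/2$-neighborhood of $\cA\times\cA\times\{\|w\|_X\le1\}$.

Let $U$ be the real span of $\min(2s,M)$ elements of the dictionary. There are at most $(eM/s)^{2s}$ choices of $U$, and every pair in $\Sigma_s$ lies in some $u_0+U$. The triples with $u,u'\in\cA\cap(u_0+U)$, $w\in U$ and $\|w\|_X\le1$ form a bounded subset of a real affine space of dimension at most $6s$. We cover this subset by $C^s$ balls of radius $\rho/4$ with centers in it.

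On each of these balls, Cauchy's estimates show that the Taylor polynomial of $\Gamma$ of degree $D$ at the center approximates $\Gamma$ within $C2^{-D}$. At the triples under consideration $\Gamma$ is real, so we may replace this polynomial by its real part $P$. Choose $D=\lceil C\log(2/(\varepsilon\eta))\rceil$ so that
\[
\|\Psi\circ\Gamma-\Psi\circ P\|_{L^2}\le\eta/3
\]
at those triples. Each nonzero value of $\Psi\circ P$ is $P/\|P\|_{L^2}$ times a scalar in $[0,1]$. By Lemma~\ref{lem:directions}, the range of $\Psi\circ P$ is covered by $(C/\eta)(CD/\eta)^{12s}$ balls of radius $2\eta/3$. We multiply the three counts and use $\log D\le\log\log(1/\varepsilon)+C\log(2/\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
For $h\in\cT\cup\{0\}$, let $Z_h\coloneqq\|h\|_{(m)}-\|h\|_{L^1}$. Since $||h|-|h'||\le|h-h'|$, Assumption~\ref{ass:mom} and Bernstein's inequality \cite[Section 2.8]{Ve} give
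\begin{equation}\label{eq:bernstein}
\bP\Big(|Z_h-Z_{h'}|>C\|h-h'\|_{L^2}\big(\sqrt{z/m}+z/m\big)\Big)\le2e^{-z},\qquad z>0.
\end{equation}
Fix a finite set $\cT_0\subset\cT$. By Lemma~\ref{lem:entropy}, for $j\ge1$ it has a $2^{-j}$-net $\mathcal N_j\subset\cT_0$ with $\log|\mathcal N_j|\le Cj\Delta$. For large $j$ we have $\mathcal N_j=\cT_0$. Put $\mathcal N_0=\{0\}$, and link each point of $\mathcal N_j$ to a nearest point of $\mathcal N_{j-1}$. These links have length at most $2^{1-j}$.

Let $\Delta'=\Delta+\log(1/\gamma)$, and apply \eqref{eq:bernstein} to the links at level $j$ with $z=C'j\Delta'$, where $C'$ is large. A union bound and a summation over $j$ show that, with probability at least $1-\gamma/2$,
\[
\sup_{h\in\cT_0}|Z_h|\le C\big(\sqrt{\Delta'/m}+\Delta'/m\big)\le\frac{\delta}{16B^2}.
\]
The last inequality holds if $C_0$ is large. The process depends continuously on the pair $(u,u')$, $u\ne u'$, which ranges over a separable set. Hence the same bound holds for the supremum over $\cT$, with the same probability. Together with \eqref{eq:L1L2}, this proves (i).

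For (ii), let $u^*$ minimize $\|F(u)-F(u^\dagger)\|_{L^2}$ over $\Sigma_s$, and let $e_*$ be the minimum. By Bernstein's inequality, $\|F(u^*)-F(u^\dagger)\|_{(m)}\le2e_*$ with probability at least $1-\gamma/2$. The misfit of $u^*$, and hence that of $\widehat u$, is then at most $2e_*+\beta$. So $\|F(\widehat u)-F(u^*)\|_{(m)}\le4e_*+2\beta$, and \eqref{eq:rip} yields
\[
\|F(\widehat u)-F(u^*)\|_{L^1}\le\max\{8e_*+4\beta,\ \varepsilon\operatorname{diam}\cA\}.
\]
We conclude by \eqref{eq:L1L2} and the triangle inequality.
\end{proof}

\subsection{Proofs for random boundary measurements}

\begin{proof}[Proof of Proposition~\ref{prop:assumptions}]
If $\operatorname{dist}(\sigma,\cA)<\lambda/2$, then $\Re\sigma\ge\lambda/2$ and $|\sigma|\le2/\lambda$. By the Lax--Milgram theorem, the operator $-\Div(\sigma\nabla\,\cdot\,)\colon H_0^1\to H^{-1}$ has a uniformly bounded inverse. It depends linearly on $\sigma$. Hence $\sigma\mapsto\Lambda_\sigma$ is holomorphic and bounded in the operator norm on this neighborhood. The linear map $A\mapsto\langle Af,f'\rangle\in L^2(\nu;\bC)$ is bounded, since $\bE\|f\|_{H^{1/2}}^2<\infty$. This proves Assumption~\ref{ass:hol}.

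For $p\ge2$, the $L^p$ norm of a centered real Gaussian variable is at most $\sqrt p$ times its $L^2$ norm. Let $A$ be a real operator. Conditioning on $f'$ and then using Minkowski's inequality, we obtain
\[
\|\langle Af,f'\rangle\|_{L^p}\le\sqrt p\,\Big(\sum_j\|\langle Ae_j,f'\rangle\|_{L^p}^2\Big)^{1/2}\le p\|A\|_{\HS}.\qedhere
\]
\end{proof}

The next proof uses Proposition~\ref{prop:probe}, which is proved independently in Section~\ref{sec:proofs-adaptive}.

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Write $\sigma=1+Tx$ and $\sigma'=1+Tp$, so that $\sigma_p=\sigma'$ and $\|x-p\|_\infty\le1$. Let $g$ maximize $W_g|x_g-p_g|$, where the weights are those of Proposition~\ref{prop:probe} with $\eta=1/2$. Take $a=\mathbf 1_{\{g\}}$, and apply \eqref{eq:probe} to both $\sigma$ and $\sigma'$. This gives
\[
\tfrac34W_g|x_g-p_g|\le|Y_{p,a}(\sigma)-Y_{p,a}(\sigma')|\le|\langle(\Lambda_\sigma-\Lambda_{\sigma'})v,v'\rangle|.
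\]
The functions $v,v'$ are harmonic in $\cB\setminus K$, which is a fixed neighborhood of $\partial\Omega$. By (b) and interior estimates, their traces have $H^r$ norm at most $e^{C\tau}$. As all the weights are at least $e^{-4\tau}$, we get
\[
\|x-p\|_\infty\le e^{C\tau}\|\Lambda_\sigma-\Lambda_{\sigma'}\|_{\HS},\qquad\tau=(2n)^{C_2}.
\]
The claim follows from \eqref{eq:Tbound} and \eqref{eq:L1L2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rip}]
Apply Theorem~\ref{thm:abstract}(i) to the dictionary $(T_g)_{g\in G}$, for which $\cS_{n,s}\subset\Sigma_s$, with $\varepsilon=1/(L_{n,s}+16)$. We have $|G|\le(n+1)^3$, and $\log\log(1/\varepsilon)\le C\log n$ by Proposition~\ref{prop:stability}. The two-sided estimate follows from Remark~\ref{rem:lip}.

The misfit of $\widehat\sigma$ is at most that of $\sigma^\dagger$, so $\|F(\widehat\sigma)-F(\sigma^\dagger)\|_{(m)}\le2\beta$. Hence $\|\Lambda_{\widehat\sigma}-\Lambda_{\sigma^\dagger}\|_*\le4\beta$, and we conclude by the definition of $L_{n,s}$.
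\end{proof}

\subsection{Proofs for the global reconstruction}\label{sec:proofs-adaptive}
We first record a standard energy identity. Let $\sigma\ge\lambda'>0$ be bounded, and let $v,v'\in H^1(\Omega)$ solve $\Div(\sigma_p\nabla\,\cdot\,)=0$. Let $V,V'$ solve $\Div(\sigma\nabla\,\cdot\,)=0$ with the same traces. Testing the equations for $v$ and $V$ with $\overline{v-V}\in H_0^1(\Omega)$ gives
\[
\int_\Omega\sigma|\nabla(v-V)|^2=\int_\Omega(\sigma-\sigma_p)\nabla v\cdot\nabla\overline{(v-V)},
\]
and therefore
\begin{equation}\label{eq:energy}
\|\sqrt\sigma\,\nabla(v-V)\|_{L^2}\le(\lambda')^{-1/2}\|(\sigma-\sigma_p)\nabla v\|_{L^2}.
\end{equation}
The same holds for $v'$. The equations for $V$ and $V'$ also give
\[
\int_\Omega\sigma\nabla v\cdot\nabla v'=\langle\Lambda_\sigma v,v'\rangle+\int_\Omega\sigma\nabla(v-V)\cdot\nabla(v'-V').
\]
Consequently,
\begin{equation}\label{eq:second}
\Big|\langle\Lambda_\sigma v,v'\rangle-\int_\Omega\sigma\nabla v\cdot\nabla v'\Big|\le\frac1{\lambda'}\|(\sigma-\sigma_p)\nabla v\|_{L^2}\|(\sigma-\sigma_p)\nabla v'\|_{L^2}.
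\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:probe}]
The constants $C$ and the implicit constants below do not depend on $C_2$, which we take sufficiently large.

\smallskip\noindent\emph{Step 1: solutions with a common growth.}
The vector $b\coloneqq(1,n+1,-(n+1)^2)$ is orthogonal to $\omega$. Let $\vartheta$ be a unit vector orthogonal to both. The integers $n\,b\cdot g$, $g\in G$, are distinct modulo $N$, as one sees by expanding in base $n+1$. Set
\[
\xi_l\coloneqq\frac{2\pi l\,n}{N}\,b,\qquad l=0,\dots,N-1 .
\]
Then $|\xi_l|\le Cn^3$, and the matrix $(e^{-i\xi_l\cdot g})_{l,g}$ has orthogonal columns of length $\sqrt N$. Define
\[
\zeta\coloneqq\tau\omega-i\tau\vartheta,\qquad\zeta_l\coloneqq\tau\omega+i\xi_l+i\sqrt{\tau^2-|\xi_l|^2}\,\vartheta .
\]
For each of these vectors, the real and imaginary parts are orthogonal and have length $\tau$. All the real parts are equal, so they will add up in products rather than cancel.

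By \eqref{eq:Tbound}, $\|\sigma_p\|_{W^{2,\infty}(\cB)}\le n^C$. Let $v$ and $v_l$ be the solutions given by Lemma~\ref{lem:cgo} for $\sigma_p$ and the vectors $\zeta$ and $\zeta_l$. In $\Omega$ they satisfy
\begin{equation}\label{eq:grad}
|\nabla v|+|\nabla v_l|\le C\tau e^{-\tau\omega\cdot y}.
\end{equation}
Moreover, $\zeta\cdot\zeta_l=2\tau^2+O(n^6)$ and $\zeta+\zeta_l=2\tau\omega+i\xi_l+O(n^6/\tau)$. Hence, uniformly in $\Omega$,
\begin{equation}\label{eq:product}
\nabla v\cdot\nabla v_l=2\tau^2e^{-2\tau\omega\cdot y}\Big(\sigma_p(y)^{-1}e^{-i\xi_l\cdot y}+O(n^C\tau^{-1/3})\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: interpolation at the knots.}
Direct integration gives
\begin{equation}\label{eq:mu}
\int_{\bR^3}T_ge^{-2\tau\omega\cdot y}\diff y=\mu W_g,\qquad\mu\coloneqq R\prod_{j=1}^3\frac{k!}{(2\tau\omega_j)^{k+1}},
\end{equation}
and
\begin{equation}\label{eq:square}
\int_{\bR^3}T_g^2e^{-2\tau\omega\cdot y}\diff y=\mu W_g\,R\prod_{j=1}^3\frac{(2k)!}{k!\,(2\tau\omega_j)^k}\le n^C\tau^{-3k}\mu W_g .
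\end{equation}
Under the probability density $T_ge^{-2\tau\omega\cdot y}/(\mu W_g)$, each $y_j-g_j$ is nonnegative with mean $(k+1)/(2\tau\omega_j)$. So the mean of $|y-g|$ is at most $Cn/\tau$. Since $g\in K$, the mass outside $\Omega$ is also at most $Cn/\tau$. The function $\sigma_p^{-1}e^{-i\xi_l\cdot y}$ is bounded and $n^C$-Lipschitz on $\cB$. It follows from \eqref{eq:product} that
\[
A_{lg}\coloneqq\frac{\sigma_p(g)}{2\tau^2\mu W_g}\int_\Omega T_g\nabla v\cdot\nabla v_l=e^{-i\xi_l\cdot g}+O(n^C\tau^{-1/3}).
\]
For large $C_2$, each error term is at most $1/(2N)$. The error matrix then has norm at most $1/2$, so all the $|G|$ singular values of $A$ are at least $\sqrt N/2$. The least-norm solution $\alpha$ of
\[
\sum_l\alpha_lA_{lg}=\sigma_p(g)a_g,\qquad g\in G,
\]
therefore satisfies $\|\alpha\|_2\le8/\lambda$ and $\|\alpha\|_1\le C\sqrt N$. We set
\[
v'\coloneqq\frac1{2\tau^2\mu}\sum_l\alpha_lv_l .
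\]
Then (a) holds exactly. Property (b) follows from Lemma~\ref{lem:cgo} and $\mu\ge\tau^{-C}$. The construction requires $N+1$ linear elliptic problems, $O(N^2)$ integrals and one linear system.

\smallskip\noindent\emph{Step 3: the nonlinear error.}
By (a),
\[
\int_\Omega\sigma\nabla v\cdot\nabla v'=\int_\Omega\nabla v\cdot\nabla v'+\sum_ga_gW_gx_g .
\]
We use \eqref{eq:second}, \eqref{eq:clip} and \eqref{eq:grad}, and then the Cauchy--Schwarz inequality and \eqref{eq:square}. They bound the left-hand side of \eqref{eq:probe} by
\begin{align*}
\frac{C\sqrt N}{\mu}\int_\Omega|T(x-p)|^2e^{-2\tau\omega\cdot y}
&\le\frac{CN^{3/2}}{\mu}\sum_g(x_g-p_g)^2\int_{\bR^3}T_g^2e^{-2\tau\omega\cdot y}\\
&\le n^C\tau^{-3k}\max_gW_g(x_g-p_g)^2 .
\end{align*}
For large $C_2$ we have $n^C\tau^{-3k}\le\eta/2$, which proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:search}]
Let $\kappa\coloneqq\gamma/(s+1)$, so that $\eta\le\kappa/(40N)$. The procedure keeps a set $S\subset G$, a vector $p$ supported in $S$, and radii $\rho_g$ for $g\in S$. It starts from $S=\emptyset$ and $p=0$. At the start, and each time $S$ changes, it draws a new vector $a$ uniformly from $[-1,1]^G$.

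Each round sets
\[
B\coloneqq\max\big(\{B_0\}\cup\{W_g\rho_g^2\colon g\in S\}\big)
\]
and makes the query $(p,a\mathbf 1_{G\setminus S})$. Let $y$ be the answer. There are three cases.
\begin{enumerate}[label=(\Alph*)]
\item If $|y|>\kappa B/2$, start from $I=G\setminus S$. Split $I$ into two parts $I_1,I_2$ whose sizes differ by at most one, and query $(p,a\mathbf 1_{I_1})$ and $(p,a\mathbf 1_{I_2})$. Replace $I$ by the part whose answer is larger in modulus. Repeat until $I=\{g\}$. Add $g$ to $S$, with $p_g=0$ and $\rho_g=1/2$.
\item If $|y|\le\kappa B/2$ and $B>B_0$, choose $g\in S$ with $W_g\rho_g^2=B$. Query $(p,\mathbf 1_{\{g\}})$, and replace $p_g$ by the answer divided by $W_g$. Replace $\rho_g$ by $\rho_g^2$.
\item If $|y|\le\kappa B/2$ and $B=B_0$, return $p$.
\end{enumerate}
The procedure aborts, and returns $0$, if (A) occurs when $|S|=s$ or if $p$ leaves $[-1,1]^G$.

\smallskip\noindent\emph{Number of queries.}
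Case (A) is executed at most $s$ times, with at most $2\lceil\log_2N\rceil$ additional queries each time. After $j$ executions of (B) for an index $g$, we have $\rho_g=2^{-2^j}$. A further execution for $g$ requires $\rho_g^2>B_0$. Hence (B) is executed at most $s\log_2\log_2(1/B_0)$ times. This gives the stated bound.

\smallskip\noindent\emph{The good event.}
For the current $S$ and $a$, put
\[
Z\coloneqq\max_{g\notin S}W_g|x_g|,\qquad\theta\coloneqq\Big|\sum_{g\notin S}a_gW_gx_g\Big|,
\]
with $Z=0$ if $S=G$. Neither quantity changes while $S$ is unchanged. Condition on the past at the time $a$ is drawn, and on all the entries of $a$ except one at which $Z$ is attained. This shows that $\theta<\kappa Z$ has probability at most $\kappa$. There are at most $s+1$ draws. So, with probability at least $1-\gamma$, we have $\theta\ge\kappa Z$ in every round. We assume this from now on.

\smallskip\noindent\emph{The invariant.}
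We show by induction that
\begin{equation}\label{eq:invariant}
S\subset\supp x,\qquad|x_g-p_g|\le\rho_g\le\tfrac12\quad\text{for }g\in S.
\end{equation}
Suppose that this holds at the start of a round, and let $\Xi\coloneqq\max(B,Z)$. For $g\notin S$ we have $W_g(x_g-p_g)^2=W_gx_g^2\le Z$. By \eqref{eq:oracle}, every answer in this round has error at most $\eta\Xi$.

In case (A), we claim that $\theta\ge\kappa\Xi/4$. If $Z\ge B$, this follows from $\theta\ge\kappa Z$. If $Z<B$, then $\theta\ge|y|-\eta B\ge\kappa B/4$. Now let $\theta_j$ be the modulus of $\sum_{g\in I}a_gW_gx_g$ after $j$ bisections. One of the two parts has a sum of modulus at least $\theta_j/2$, so $\theta_{j+1}\ge\theta_j/2-2\eta\Xi$. There are at most $\lceil\log_2N\rceil$ bisections. Hence the final index satisfies
\[
|a_gW_gx_g|\ge\frac{\theta}{2N}-4\eta\Xi\ge\Big(\frac18-\frac1{10}\Big)\frac{\kappa\Xi}{N}>0 .
\]
Thus $g\in\supp x$, and \eqref{eq:invariant} is preserved. Since $\theta>0$, this case cannot occur when $|S|=s$.

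In cases (B) and (C), we have $Z\le B$. Indeed, otherwise $|y|\ge(\kappa-\eta)Z>\kappa B/2$. In case (B), the new value of $p_g$ therefore satisfies
\[
|x_g-p_g|\le\eta B/W_g=\eta\rho_g^2\le\rho_g^2 ,
\]
where $\rho_g$ is the old radius. So \eqref{eq:invariant} is preserved, and the procedure never aborts. In case (C), we have $|x_g-p_g|\le(B_0/W_*)^{1/2}$ for $g\in S$. For $g\notin S$, we have $|x_g|\le B_0/W_*\le(B_0/W_*)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Write $\sigma^\dagger=1+Tx$. Let $\eta=\gamma/(160N^2)$, and take $\tau$ and $W_g$ from Proposition~\ref{prop:probe}. Then $\tau\le(n/\gamma)^C$. Set
\[
W_*\coloneqq e^{-4\tau},\qquad B_0\coloneqq e^{-C_3\tau},\qquad\varepsilon_0\coloneqq(NB_0/W_*)^{1/2}.
\]
We will choose $C_3$ large, and then $C_1$ large. The constants in the factors $e^{C\tau}$ and $n^C$ below depend on neither.

\smallskip\noindent\emph{Step 1: global phase.}
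To answer a query $(p,a)$, we construct $v,v'$ and normalize the real and imaginary parts of their traces. Two measurements then give $Y_{p,a}(\sigma^\dagger)$ with error at most $e^{C\tau}\beta$, by Proposition~\ref{prop:probe}(b). For large $C_1$ this is at most $\eta B_0/2$, so \eqref{eq:probe} implies \eqref{eq:oracle}.

We apply Proposition~\ref{prop:search} with $\gamma/2$ in place of $\gamma$. With probability at least $1-\gamma/2$, it returns an $s$-sparse $p$ with $\|p-x\|_2\le\varepsilon_0$. Since $\log\log(1/B_0)=\log(C_3\tau)$, this takes $O(s\log(n/\gamma))$ measurements.

\smallskip\noindent\emph{Step 2: the last measurements.}
Let $\Phi$ be an $m_1\times|G|$ matrix with independent symmetric entries $\pm m_1^{-1/2}$, where $m_1=\lceil Cs\log(n/\gamma)\rceil$. By \cite[Theorem 9.2]{FR}, with probability at least $1-\gamma/2$,
\begin{equation}\label{eq:linrip}
\big|\|\Phi z\|_2^2-\|z\|_2^2\big|\le\tfrac18\|z\|_2^2\qquad\text{for all $3s$-sparse }z.
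\end{equation}
We make the queries $(p,a^i)$, $i=1,\dots,m_1$, where $a^i_g\coloneqq W_*\Phi_{ig}/W_g\in[-1,1]$. For $z\in\bR^G$, define
\[
\cY(z)\coloneqq W_*^{-1}\big(Y_{p,a^i}(\sigma_z)\big)_{i=1}^{m_1}.
\]
For a given $z$, this vector is computed by solving $O(m_1)$ Dirichlet problems. The answers to the queries, divided by $W_*$, form a vector $\widehat y$ with $\|\widehat y-\cY(x)\|_2\le e^{C\tau}\beta$.

Let $\|z-x\|_2\le\varepsilon_0$. For large $C_3$, \eqref{eq:Tbound} shows that $\sigma_z=1+Tz$ in $\Omega$. Let $v,v'$ be the solutions used in the $i$-th query. Let $V$ solve the equation for $\sigma_z$ with the trace of $v$, and let $V'$ solve the equation for $\sigma_x$ with the trace of $v'$. By the weak formulations and Proposition~\ref{prop:probe}(a),
\[
\big(\cY(z)-\cY(x)-\Phi(z-x)\big)_i=W_*^{-1}\Re\int_\Omega T(z-x)\,\big(\nabla V\cdot\nabla V'-\nabla v\cdot\nabla v'\big).
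\]
By \eqref{eq:energy}, both $\nabla(V-v)$ and $\nabla(V'-v')$ have $L^2$ norm at most $e^{C\tau}\varepsilon_0$. Therefore, for large $C_3$,
\begin{equation}\label{eq:nearlinear}
\|\cY(z)-\cY(x)-\Phi(z-x)\|_2\le e^{C\tau}\varepsilon_0\|z-x\|_2\le\tfrac1{16}\|z-x\|_2 .
\end{equation}

\smallskip\noindent\emph{Step 3: local phase.}
We finish with iterative hard thresholding, as in \cite{Bl}. Let $z^0=p$, and let $z^{j+1}$ be a best $s$-sparse approximation in $\ell^2$ of
\[
\widetilde z^{\,j}\coloneqq z^j+\Phi^\top\big(\widehat y-\cY(z^j)\big).
\]
Suppose that $\|z^j-x\|_2\le\varepsilon_0$. By \eqref{eq:nearlinear},
\[
\widetilde z^{\,j}-x=(\mathrm{Id}-\Phi^\top\Phi)(z^j-x)+\Phi^\top\epsilon^j,\qquad\|\epsilon^j\|_2\le\tfrac1{16}\|z^j-x\|_2+e^{C\tau}\beta .
\]
Let $I=\supp x\cup\supp z^{j+1}$. By the choice of $z^{j+1}$, we have $\|(\widetilde z^{\,j}-z^{j+1})_I\|_2\le\|(\widetilde z^{\,j}-x)_I\|_2$. Using \eqref{eq:linrip} on $I\cup\supp z^j$, we obtain
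\begin{align*}
\|z^{j+1}-x\|_2\le2\|(\widetilde z^{\,j}-x)_I\|_2&\le\tfrac14\|z^j-x\|_2+4\|\epsilon^j\|_2\\
&\le\tfrac12\|z^j-x\|_2+4e^{C\tau}\beta .
\end{align*}
For large $C_1$ we have $8e^{C\tau}\beta\le\varepsilon_0$. By induction, the iterates stay within $\varepsilon_0$ of $x$, and
\[
\|z^j-x\|_2\le2^{-j}\varepsilon_0+8e^{C\tau}\beta .
\]
With $\sigma^j\coloneqq\sigma_{z^j}$, claim (ii) follows from \eqref{eq:Tbound}. In total there are $O(s\log(n/\gamma))$ queries, each of which uses two measurements and $n^C$ operations. Each iterate costs $O(m_1N+N^2)$ operations. Since $s\le N$, this proves (i).
\end{proof}

\appendix

\section{Complex geometrical optics solutions}\label{app:cgo}

The integrals in \eqref{eq:mu} concentrate near a point, so we need pointwise bounds for the solutions of \cite{SU}. They follow from H\"ahner's periodic construction \cite{Hae}.

\begin{lemma}\label{lem:cgo}
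Let $\lambda/4\le\sigma\le4/\lambda$ in $\cB$, with $\|\sigma\|_{W^{2,\infty}(\cB)}\le H$ and $H\ge1$. Let $\zeta=\tau(\omega+i\vartheta)$, where $\omega,\vartheta\in\bR^3$ are orthonormal. If $\tau\ge CH^6$, there is a solution $v$ of $\Div(\sigma\nabla v)=0$ in $\cB$ such that $|v|\le Ce^{-\tau\omega\cdot y}$ in $\cB$ and
\[
\big|\nabla v+\sigma^{-1/2}e^{-\zeta\cdot y}\zeta\big|\le CH^2\tau^{2/3}e^{-\tau\omega\cdot y}\qquad\text{in }\Omega .
\]
Here $C$ depends only on $\cB$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $q=\Delta\sqrt\sigma/\sqrt\sigma$ in $\cB$, extended by zero, so that $\|q\|_{L^\infty}\le CH^2$. Since $\zeta\cdot\zeta=0$, the function $v=\sigma^{-1/2}e^{-\zeta\cdot y}(1+\psi)$ is a solution provided that
\begin{equation}\label{eq:psi}
(\Delta-2\zeta\cdot\nabla)\psi=q(1+\psi).
\end{equation}
After a rotation, $\omega=(1,0,0)$. Fix a cube $Q=(-\pi a,\pi a)^3\supset\cB$. The functions $e^{i\xi\cdot y}$ with $\xi\in a^{-1}(\bZ^3+\omega/2)$ form an orthogonal basis of $L^2(Q)$. On them, $\Delta-2\zeta\cdot\nabla$ acts as multiplication by
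\[
P(\xi)=(\tau-i\xi_1-t)(\tau-i\xi_1+t),\qquad t\coloneqq|(0,\xi_2,\xi_3)-\tau\vartheta|.
\]
Let $\varrho(\xi)=|\tau-i\xi_1-t|$ be the distance from $\xi$ to the circle $\{\xi_1=0,\ t=\tau\}$. Then
\[
\varrho\ge|\xi_1|\ge\frac1{2a},\qquad|P|\ge\varrho\max(\tau,\varrho).
\]
For $j\ge0$, a comparison of volumes shows that at most $C4^j\max(\tau,2^j)$ lattice points satisfy $2^j\le2a\varrho<2^{j+1}$. Hence
\[
\sum_\xi|P(\xi)|^{-2}\le C\sum_{j\ge0}\frac1{\max(\tau,2^j)}\le\frac{C\log(2\tau)}{\tau}\le C\tau^{-2/3}.
\]
By the Cauchy--Schwarz inequality, the Fourier multiplier $P^{-1}$ maps $L^2(Q)$ to $L^\infty(Q)$ with norm at most $C\tau^{-1/3}$. It also maps $L^2(Q)$ to $H^2(Q)$. For $\tau\ge CH^6$, the map $\psi\mapsto P^{-1}(q(1+\psi))$ is therefore a contraction on $L^\infty(Q)$. Its fixed point solves \eqref{eq:psi} and satisfies $\|\psi\|_{L^\infty}\le CH^2\tau^{-1/3}\le1$.

For $y\in\Omega$, rescale \eqref{eq:psi} from the ball of radius $1/\tau$ around $y$ to the unit ball. The rescaled operator has bounded constant coefficients. The interior $W^{2,4}$ estimate and the Sobolev embedding give
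\[
|\nabla\psi(y)|\le C\tau\big(\|\psi\|_{L^\infty}+\tau^{-2}H^2\big)\le CH^2\tau^{2/3}.
\]
The claim now follows from
\[
\nabla v=-\sigma^{-1/2}e^{-\zeta\cdot y}\Big(\zeta+\psi\zeta-\nabla\psi+(1+\psi)\frac{\nabla\sigma}{2\sigma}\Big).\qedhere
\]
\end{proof}

\end{document}
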